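\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}

\title{Long time existence of the geodesic--Einstein flow for complex Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\parskip=6pt

\maketitle

\begin{abstract}
The geodesic--Einstein flow is a degenerate parabolic equation that extends Donaldson's heat flow from Hermitian metrics to complex Finsler metrics. Its long time existence has been an open question. We prove that, on any holomorphic vector bundle over a compact Hermitian manifold, the flow starting from a strongly convex Finsler metric is smooth for all time. Convexity cannot be dropped: every non-convex strongly pseudoconvex norm gives an initial metric over an elliptic curve for which there is no global smooth solution.

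When the base is K\"ahler and the bundle is polystable, we also prove that the normalized flow of a strongly convex metric converges to a smooth Finsler--Einstein metric.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $m$ with a Hermitian form $\omega=i\sum g_{\alpha\bar\beta}dz^\alpha\wedge d\bar z^\beta$. Let $E\to M$ be a holomorphic vector bundle of rank $r$, and $E^\circ$ the complement of its zero section. A Finsler metric is a function $G:E\to[0,\infty)$ that is smooth and positive on $E^\circ$ and satisfies $G(cv)=|c|^2G(v)$ for $c\in\C$. We use Greek indices for derivatives in the coordinates of $M$ and Latin indices for derivatives in the linear coordinates of the fibers. The metric is strongly pseudoconvex if $(G_{i\bar j})>0$ on $E^\circ$. For such metrics, the geodesic--Einstein flow is
\begin{equation}\label{flow}
\frac{\partial G}{\partial t}=Q(G),\qquad
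Q(G):=\sum g^{\alpha\bar\beta}\big(G_{\alpha\bar\beta}-G_{\alpha\bar j}G^{\bar ji}G_{i\bar\beta}\big).
\end{equation}
By a smooth solution we always mean a family of strongly pseudoconvex Finsler metrics that is smooth jointly in $t$ and $v\in E^\circ$ and solves (\ref{flow}).

The equation can also be written on the bundle $\mathbb P(E)$ of lines in $E$. The function $\phi(z,\zeta)=\log G(z,(1,\zeta))$ is a local weight for a fiberwise positive metric on $\mathcal O_{\mathbb P(E)}(1)$, and (\ref{flow}) becomes
\begin{equation}\label{flow phi}
\frac{\partial \phi}{\partial t}=\sum g^{\alpha\bar\beta}\big(\phi_{\alpha\bar\beta}-\phi_{\alpha\bar j}\phi^{\bar ji}\phi_{i\bar\beta}\big).
\end{equation}
In this form it makes sense for any relatively ample line bundle on a holomorphic fibration. Its stationary equation is the Wess--Zumino--Witten equation \cite{Don99,Finski}. Metrics for which the right side of (\ref{flow phi}) is constant are the Finsler--Einstein metrics of Kobayashi \cite{Kobayashi}, and on a general fibration they are the geodesic--Einstein metrics of Feng, Liu and Wan \cite{FLW}.

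If $G(v)=h(v,v)$ for a Hermitian metric $h$ with mean curvature $K$, then $Q(G)=-h(Kv,v)$. So (\ref{flow}) is Donaldson's heat flow $h^{-1}\partial_th=-K$, without its normalizing constant, and this flow exists for all time \cite{Don85}. The general flow was introduced by Wan \cite{Wan}. He proved that a lower bound for the Donaldson type functional implies nonlinear semistability, provided that the flow exists for all time. Whether it does was left open. Later, Finski \cite{Finski} asked whether his approximate solutions of the Wess--Zumino--Witten equation can be produced by a geometric flow.

The difficulty is that (\ref{flow}) is fully nonlinear and degenerate at every point. Its linearization has second derivatives only in $m$ horizontal complex directions, and these directions depend on the second derivatives of $G$. There is no smoothing along the fibers. For the stationary equation, this degeneracy is known to destroy smoothness in the Dirichlet problem \cite{LV}. We show that the answer for the flow depends on the following condition.

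\begin{definition}
A Finsler metric $G$ is strongly convex if the real Hessian of $G|_{E_z}$ is positive definite on $E_z\setminus\{0\}$ for every $z\in M$.
\end{definition}

Strongly convex metrics are strongly pseudoconvex, and Hermitian metrics are strongly convex. Our main result extends Donaldson's theorem to all strongly convex metrics.

\begin{theorem}\label{existence}
Let $G_0$ be a strongly convex Finsler metric on $E$. Then (\ref{flow}) has a unique smooth solution $G_t$, $0\le t<\infty$, with initial value $G_0$. Every $G_t$ is strongly convex.
\end{theorem}

No stability or curvature assumption is made on $E$, and $\omega$ need not be K\"ahler. On the other hand, long time existence is false in general, and it fails for every non-convex shape of the fibers.

\begin{theorem}\label{blowup}
Let $N$ be a strongly pseudoconvex Finsler metric on the vector space $\C^r$ which is not a convex function. Let $M=\C/(2\pi\mathbb Z+2\pi i\mathbb Z)$ with $\omega=i\,dz\wedge d\bar z$. There are a Finsler metric $G_0$ on $M\times\C^r$, all of whose fibers are complex linearly isometric to $(\C^r,N)$, and a time $T_*<\infty$ such that (\ref{flow}) has no smooth solution on $[0,T_*]$ with initial value $G_0$.
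\end{theorem}

An example is $N(w)=(|w|^4+16|w_1w_2|^2)^{1/2}$ on $\C^2$. It is strongly pseudoconvex because $N^2$ is a positive Hermitian form in $(w_1^2,w_1w_2,w_2^2)$, and it is not convex because $N(\frac12,\frac12)>1=N(1,0)=N(0,1)$. Thus long time existence for (\ref{flow phi}) already fails on the product of an elliptic curve and $\mathbb P^1$. We do not discuss short time existence for non-convex metrics, or the borderline metrics that are convex but not strongly convex.

The solution in Theorem \ref{existence} is given by a formula. We run a Brownian motion on $M$, lift it to a holomorphic martingale $v_s$ in $E$ starting at $v$, and minimize the expectation of $G_0(v_t)$ over all such lifts. The lifts form an affine space, so this is a uniformly convex problem, and $L^2$ estimates show that the minimum has a continuous Hessian along the fibers. Higher derivatives require the inverse of a Toeplitz operator on $L^p$ for large $p$. The main observation is that the continuity of the Hessian already makes the symbol of this operator small in BMO on short time intervals, uniformly up to any finite time. This gives the inverse, and smoothness passes from one interval to the next without loss of derivatives.

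\subsection{Polystable bundles}

Suppose now that $\omega$ is K\"ahler and $E$ is polystable. By the theorem of Donaldson and Uhlenbeck--Yau \cite{Don85,UY}, $E$ has a Hermitian metric $h$ with $K=\lambda\,\mathrm{Id}$ for a real constant $\lambda$. A function on $E$ is called parallel if it is invariant under the parallel transport of the Chern connection of $h$.

\begin{theorem}\label{convergence}
Assume that $\omega$ is K\"ahler and $E$ is polystable. For every strongly convex $G_0$, the metrics $e^{\lambda t}G_t$ converge as $t\to\infty$ to a smooth, parallel, strongly convex Finsler metric $G_\infty$ with $Q(G_\infty)=-\lambda G_\infty$. The convergence is uniform on compact subsets of $E^\circ$, together with all derivatives along the fibers.
\end{theorem}

Polystability is necessary here, since only polystable bundles have Finsler--Einstein metrics \cite[Theorem 0.3]{FLW}. The limit need not be Hermitian. For instance, a constant Finsler metric on a trivial bundle does not move.

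The proofs draw on several earlier ideas. The Dirichlet problem for families of norms and its relation to the Yang--Mills equation were developed by Coifman and Semmes \cite{Semmes,CS}, and Lemma \ref{comparison} below is the parabolic form of their maximum principle for the Banach--Mazur type distance. Stochastic control formulas for complex Monge--Amp\`ere equations go back to Gaveau \cite{Gaveau}, and the general theory of degenerate control problems, which gives bounds up to second order, is due to Krylov \cite{Krylov}. Holomorphic martingales were studied by Varopoulos \cite{Var}. Obtaining smoothness from a linearized extremal problem is the method of Lempert \cite{Lempert} and Donaldson \cite{Don02} for holomorphic discs. The two $L^p$ perturbation arguments that we use follow Meyers \cite{Meyers} and Delbaen--Tang \cite{DT}. To our knowledge, no theorem on smooth solutions of (\ref{flow}) was previously available for general strongly convex initial metrics.

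Section \ref{sec lemmas} contains five lemmas, including the construction of the candidate solution. Theorem \ref{existence} is proved in Section \ref{sec existence}, Theorem \ref{blowup} in Section \ref{sec blowup}, and Theorem \ref{convergence} in Section \ref{sec polystable}. Section \ref{sec appendix} supplies two martingale inequalities used in Section \ref{sec lemmas}.

\section{Lemmas}\label{sec lemmas}

Using a partition of unity, we fix smooth $(1,0)$ vector fields $X_1,\dots,X_d$ on $M$ with $\sum_aX_a^\alpha\overline{X_a^\beta}=g^{\alpha\bar\beta}$. We denote by $L_u(V)$ the Levi form of a function $u$ on a $(1,0)$ vector $V$. Completing the square in the fiber components gives, for strongly pseudoconvex $G$,
\begin{equation}\label{min}
Q(G)(v)=\min\Big\{\sum_aL_G(V_a): V_a\in T^{1,0}_vE \text{ is a lift of } X_a\Big\}.
\end{equation}
If we write $G=|w_0|^2e^\phi$, then $L_G(V)=G\,\big(L_\phi(V)+|\partial\log G(V)|^2\big)$. The last term can be made zero by the choice of the $w_0$ component of $V$. This proves the equivalence of (\ref{flow}) and (\ref{flow phi}).

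\begin{lemma}\label{comparison}
If $G_t$ and $G'_t$ are smooth solutions on $[0,T]$, then $\max_{\mathbb P(E)}G_t/G_t'$ is nonincreasing. In particular, a smooth solution is determined by its initial value.
\end{lemma}

\begin{proof}
Suppose $G_t/G_t'$ attains its maximum $c$ at $v$. The function $cG_t'-G_t$ has a minimum at $v$, so $L_{G_t}\le cL_{G_t'}$ there. By (\ref{min}) we have $Q(G_t)(v)\le cQ(G'_t)(v)$, that is, $\partial_t(G_t/G'_t)\le0$ at $v$. Since $\mathbb P(E)$ is compact, the maximum is a Lipschitz function of $t$ whose derivative is nonpositive almost everywhere.
\end{proof}

Let $B^1,\dots,B^d$ be independent complex Brownian motions, normalized by $\langle B^a,\bar B^b\rangle_t=\delta_{ab}t$ and $\langle B^a,B^b\rangle_t=0$. Let $\F_t$ be their completed filtration. We write $L^p$ for $L^p(\F_\infty;\C^r)$, $\xi_s$ for $\EE(\xi\,|\,\F_s)$, and $v\cdot w$ for the real inner product of $\C^r$. Every $\xi\in L^2$ has a unique representation
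$$\xi=\EE\xi+\sum_a\int_0^\infty b_a\,dB^a+\sum_a\int_0^\infty c_a\,d\bar B^a,$$
and we put $\Pi\xi=\sum_a\int_0^\infty b_a\,dB^a$. The operator $\Pi$ is an orthogonal projection of $L^2$. For $2\le p<\infty$, the Burkholder--Davis--Gundy inequalities show that $\|\xi-\EE\xi\|_p$ is comparable to the $L^p$ norm of $(\int|b|^2+|c|^2\,ds)^{1/2}$. Hence $\Pi$ is bounded on $L^p$. Its range $H^p=\Pi L^p$ is the space of holomorphic martingales with mean zero.

Let $S$ be a random symmetric real linear map of $\C^r$ with $\Lambda^{-1}\le S\le\Lambda$, where $\Lambda$ is a constant. We consider the Toeplitz operator $A=\Pi S:H^p\to H^p$ and the BMO norm
$$\|S\|_*=\sup_{s\ge0}\big\|\EE\big(|S-S_s|^2\,\big|\,\F_s\big)\big\|_\infty^{1/2},$$
where $|\cdot|$ is the Hilbert--Schmidt norm. All constants below may depend on $r$ and $d$.

\begin{lemma}\label{toeplitz}
\begin{enumerate}
\item There are $p_0\in(2,4]$ and $C$, depending only on $\Lambda$, such that $A$ is invertible on $H^p$ with $\|A^{-1}\|\le C$ for $2\le p\le p_0$.
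\item For $2<p<\infty$ there are $\varepsilon>0$ and $C$, depending only on $p$ and $\Lambda$, such that if $\|S\|_*\le\varepsilon$, then $A$ is invertible on $H^p$ with $\|A^{-1}\|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $H^p$ we have $A/\Lambda=I-\Pi(I-S/\Lambda)$, and $0\le I-S/\Lambda\le1-\Lambda^{-2}$. By the Riesz--Thorin theorem, the norm of $\Pi$ on $L^p$ tends to $1$ as $p$ decreases to $2$. A Neumann series now gives the first statement.

For the second, let $\eta=\sum\int b_a\,dB^a\in H^p$. By It\^o's product formula,
$$S\eta=\int_0^\infty S_s\,d\eta_s+\int_0^\infty (dS_s)\,\eta_s+\langle S,\eta\rangle_\infty.$$
The last two terms satisfy
\begin{equation}\label{paraproduct}
\Big\|\int_0^\infty (dS_s)\,\eta_s\Big\|_p+\|\langle S,\eta\rangle_\infty\|_p\le C_p\|S\|_*\|\eta\|_p
\end{equation}
(see Section \ref{sec appendix}). The image of the first term under $\Pi$ is $\sum\int S^c_sb_a\,dB^a$, where $S_s^c$ is the complex linear part of $S_s$. Since
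$$S^c_sb\cdot b=\tfrac12\big(S_sb\cdot b+S_s(ib)\cdot ib\big)\ge\Lambda^{-1}|b|^2,$$
we have $|S_s^cb|\ge\Lambda^{-1}|b|$. The Burkholder--Davis--Gundy inequalities therefore give
$$\|\eta\|_p\le C\|A\eta\|_p+C\|S\|_*\|\eta\|_p$$
with $C=C(p,\Lambda)$. If $\|S\|_*\le1/(2C)$, then $\|\eta\|_p\le2C\|A\eta\|_p$. The same estimate holds for each symbol $(1-\tau)I+\tau S$ with $0\le\tau\le1$, so $A$ is invertible by the method of continuity.
\end{proof}

We will use the following remark several times. Suppose that $S_n\to S$ in probability, with the same $\Lambda$, and that $A_n=\Pi S_n$ and $A$ have uniformly bounded inverses on $H^p$. Then
\begin{equation}\label{strong}
A_n^{-1}\eta\to A^{-1}\eta\quad\text{for every }\eta\in H^p.
\end{equation}
This follows from $A_n^{-1}-A^{-1}=A_n^{-1}\Pi(S-S_n)A^{-1}$ and dominated convergence.

Next we lift the Brownian motion to $E$. Let $Y$ be the complex manifold of all frames, that is, of linear isomorphisms $y:\C^r\to E_z$ with $z\in M$. Fix a Hermitian metric $h$ on $E$. In a holomorphic trivialization, let $\theta=\sum\theta_\alpha dz^\alpha$ be its Chern connection matrix, so that $K=-\sum g^{\alpha\bar\beta}\partial_{\bar\beta}\theta_\alpha$. Consider the It\^o equation
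\begin{equation}\label{sde}
dz^\alpha=\sum_aX_a^\alpha(z)\,dB^a,\qquad dy=-\sum_\alpha\theta_\alpha(z)\,y\,dz^\alpha .
\end{equation}
Because $\langle B^a,B^b\rangle=0$, It\^o's formula has no second order term for holomorphic maps. So (\ref{sde}) is independent of the holomorphic coordinates and trivialization, and it is an equation with smooth coefficients on $Y$. We denote by $y_t$ the solution starting at the frame $y$. The solution starting at $y\gamma$, for $\gamma\in GL(r,\C)$, is $y_t\gamma$. In Stratonovich form, the second equation reads
\begin{equation}\label{strat}
dy=-\sum_\alpha\theta_\alpha\, y\circ dz^\alpha-\tfrac12Ky\,dt.
\end{equation}
Parallel transport preserves $h$, so there is a constant $c_0$ with
\begin{equation}\label{frames}
e^{-c_0t}|yw|_h\le|y_tw|_h\le e^{c_0t}|yw|_h\quad\text{for all }w\in\C^r.
\end{equation}
Thus $y_t$ stays in a deterministic compact subset of $Y$ when $(t,y)$ stays in a compact set. We regard $Y$ as a closed submanifold of a Euclidean space. By the theorem on stochastic flows with smooth compactly supported coefficients \cite[Chapter 4]{Kunita}, $y_t$ is continuous in $(t,y)$, and for each $p<\infty$ the map $y\mapsto y_t$ is smooth in the $L^p$ norm, with derivatives bounded locally uniformly in $(t,y)$.

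Let $\xi_s=w+\sum\int_0^sb_a\,dB^a$ and $v_s=y_s\xi_s\in E$. Then $dv_s=\sum V_a\,dB^a$, where $V_a$ is the lift of $X_a$ with fiber component $-\theta(X_a)v_s+y_sb_a$. For a real function $u$ that is smooth near the path, It\^o's formula gives
\begin{equation}\label{ito}
du(v_s)=2\re\sum_a\partial u(V_a)\,dB^a+\sum_aL_u(V_a)\,ds.
\end{equation}

For a function $G$ on $E$ we write $G(y,w)=G(yw)$, and we denote by $\nabla G$ and $\nabla^2G$ the real gradient and Hessian in $w$. Let $\mathcal C$ be the class of functions $G$ on $E$ with $G(cv)=|c|^2G(v)$ such that $\nabla^2G$ exists and is continuous and positive definite on $Y\times(\C^r\setminus0)$. By Euler's identities, $G$ and $\nabla G$ are then continuous on $Y\times\C^r$. For $G\in\mathcal C$ we define
\begin{equation}\label{T}
T_tG(y,w)=\inf\big\{\EE\,G(y_t,\xi):\xi\in w+H^2\big\}.
\end{equation}
Since $H^2$ is invariant under $GL(r,\C)$, this depends only on $yw$ and defines a function on $E$ with the same homogeneity as $G$. By (\ref{frames}), for $(t,y)$ in a compact set there is one constant $\Lambda$ such that almost surely
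\begin{equation}\label{Lambda}
\Lambda^{-1}\le\nabla^2G(y_t,\cdot)\le\Lambda\quad\text{on }\C^r\setminus0.
\end{equation}

\begin{lemma}\label{minimizer}
Let $G\in\mathcal C$. The infimum in (\ref{T}) is attained at a unique $\xi=\xi(t,y,w)$. It is $\F_t$ measurable, it satisfies $\Pi\nabla G(y_t,\xi)=0$, and
\begin{equation}\label{stability}
\|\xi-\zeta\|_2\le\Lambda\|\Pi\nabla G(y_t,\zeta)\|_2\quad\text{for all }\zeta\in w+H^2.
\end{equation}
As a map into $L^2$, $\xi$ is continuous in $(t,y,w)$, and it is Lipschitz in $w$ with constant $1+\Lambda^2$. Moreover, almost surely
\begin{equation}\label{constant}
G(y_t,\xi)=T_tG(y,w)\quad\text{and}\quad\Lambda^{-1}|w|\le|\xi|\le\Lambda|w|.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Lambda}), the functional in (\ref{T}) is uniformly convex on $L^2$ and has a Lipschitz gradient. So it has a unique minimizer on $w+H^2$, and its gradient there is orthogonal to $H^2$. Replacing $\xi$ by $\xi_t$ does not increase the functional, by Jensen's inequality. Hence $\xi=\xi_t$. For $\zeta\in w+H^2$ we have
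$$\Lambda^{-1}\|\xi-\zeta\|_2^2\le\EE\big(\nabla G(y_t,\zeta)-\nabla G(y_t,\xi)\big)\cdot(\zeta-\xi)=\EE\,\Pi\nabla G(y_t,\zeta)\cdot(\zeta-\xi),$$
which proves (\ref{stability}). Now fix $(t',y',w')$ with minimizer $\xi'$ and take $\zeta=\xi'+w-w'$. We get
$$\|\xi-\xi'\|_2\le|w-w'|+\Lambda\|\nabla G(y_t,\xi'+w-w')-\nabla G(y'_{t'},\xi')\|_2.$$
This gives the Lipschitz bound, and it gives continuity by dominated convergence.

To prove (\ref{constant}), let $f=\sum\int n_a\,dB^a$ be a bounded scalar holomorphic martingale with mean zero. The product formula shows that $f\xi\in H^2$. By homogeneity, $\nabla G(y_t,\xi)\cdot f\xi=2(\re f)\,G(y_t,\xi)$. Therefore
\begin{equation}\label{orthogonal}
\EE\big(G(y_t,\xi)\re f\big)=0.
\end{equation}
The real martingale $Z_s=\EE(G(y_t,\xi)\,|\,\F_s)$ can be written as $Z_s=Z_0+2\re F_s$, where $F_s=\sum\int_0^sn_a\,dB^a$ is a continuous local martingale. Let $\sigma$ be the first time that $|F|$ reaches a level $l$. Taking $f=F_\sigma$ in (\ref{orthogonal}), we obtain
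$$0=\EE\,Z_\infty(Z_\sigma-Z_0)=\EE(Z_\sigma-Z_0)^2.$$
As $l$ is arbitrary, $Z$ is constant. This is the first assertion in (\ref{constant}).

Finally, (\ref{Lambda}) gives $|v|^2/(2\Lambda)\le G(y_t,v)\le\Lambda|v|^2/2$. The same bounds hold for $T_tG(y,\cdot)$, because $\EE|\xi|^2\ge|w|^2$ and the constant $w$ is a competitor in (\ref{T}). The second assertion follows.
\end{proof}

By (\ref{constant}), the minimizer stays away from the zero section when $w\ne0$. So we can define
\begin{equation}\label{symbol}
S=S(t,y,w)=\nabla^2G\big(y_t,\xi(t,y,w)\big),\qquad A=\Pi S.
\end{equation}
The symbol $S$ is continuous in probability as a function of $(t,y,w)$, and it does not change when $w$ is multiplied by a positive number.

\begin{lemma}\label{hessian}
If $G\in\mathcal C$, then $T_tG\in\mathcal C$. The Hessian $\nabla^2T_tG(y,w)$ is continuous in $(t,y,w)$ for $w\neq0$, and it lies between $\Lambda^{-1}$ and $\Lambda$.

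Suppose in addition that $\nabla^2G(y_t,\cdot)$ is almost surely Lipschitz on the unit sphere with a deterministic constant $C_1$. Then $\nabla^2T_tG(y,\cdot)$ is H\"older continuous on the unit sphere, with exponent and constant depending only on $\Lambda$ and $C_1$.
\end{lemma}

\begin{proof}
Fix $t$ and $y$, and put $p=\EE\nabla G(y_t,\xi(w))$. We have
$$0\le T_tG(y,w')-T_tG(y,w)-p\cdot(w'-w)\le\tfrac\Lambda2|w'-w|^2.$$
The first inequality comes from convexity and $\Pi\nabla G(y_t,\xi(w))=0$. The second comes from the competitor $\xi(w)+w'-w$. So $\nabla T_tG(y,w)=p$.

Let $w\neq0$ and $v\in\C^r$. The quotient $\eta_\delta=(\xi(w+\delta v)-\xi(w))/\delta$ lies in $v+H^2$ and satisfies
$$\Pi S_\delta\eta_\delta=0,\quad\text{where }S_\delta=\int_0^1\nabla^2G\big(y_t,\xi(w)+\tau\delta\eta_\delta\big)\,d\tau.$$
The segment of integration meets the origin at most once, so $S_\delta$ is well defined. It lies between $\Lambda^{-1}$ and $\Lambda$ and tends to $S$ in probability as $\delta\to0$. By (\ref{strong}), $\eta_\delta$ converges in $L^2$ to $\eta=v-A^{-1}\Pi Sv$. Hence
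$$\nabla^2T_tG(y,w)\,v=\EE\,S\eta,$$
and this is continuous in $(t,y,w)$, again by (\ref{strong}). Since $\Pi S\eta=0$, we also have
\begin{equation}\label{hessian min}
\nabla^2T_tG(y,w)\,v\cdot v=\EE\,S\eta\cdot\eta=\min_{\zeta\in v+H^2}\EE\,S\zeta\cdot\zeta,
\end{equation}
which lies between $\Lambda^{-1}|v|^2$ and $\Lambda|v|^2$.

For the last statement, let $|w|=|w'|=|v|=1$, and let $S$ and $S'$ be the symbols at $w$ and $w'$. By (\ref{constant}), $|S-S'|\le C\min(1,|\xi(w)-\xi(w')|)$. By the first part of Lemma \ref{toeplitz}, $\|\eta\|_{p_0}\le C$. We use $\eta$ as a competitor in (\ref{hessian min}) at $w'$. With $q=p_0/(p_0-2)\ge2$, H\"older's inequality gives
$$\big(\nabla^2T_tG(y,w')-\nabla^2T_tG(y,w)\big)v\cdot v\le\|S'-S\|_q\|\eta\|_{p_0}^2\le C|w-w'|^{2/q}.$$
Exchanging $w$ and $w'$ completes the proof.
\end{proof}

\begin{lemma}\label{semigroup}
For $G\in\mathcal C$ we have $T_{s+t}G=T_s(T_tG)$. If $\xi=\xi(s+t,y,w)$, then the conditional law of $(y_{s+t},\xi)$ given $\F_s$ is the law of the frame and the minimizer for the time $t$ and the starting point $(y_s,\xi_s)$.
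\end{lemma}

\begin{proof}
The shifted motion $B_{s+\cdot}-B_s$ is independent of $\F_s$. This identifies $L^2$ with the space $L^2(\F_s;L^2)$ of $\F_s$ measurable maps into the $L^2$ space of the shifted motion. Under this identification, $H^2$ is the sum of its $\F_s$ measurable part and $L^2(\F_s;H^2)$, as one checks on elementary integrands.

So, once the path up to time $s$ is fixed, any $\xi\in w+H^2$ becomes an element of $\xi_s+H^2$ for the shifted motion. At the same time, $y_{s+t}$ becomes the solution of (\ref{sde}) at time $t$ starting from $y_s$. Hence
$$\EE\big(G(y_{s+t},\xi)\,\big|\,\F_s\big)\ge T_tG(y_s,\xi_s),$$
with equality exactly when that element is the minimizer for $(t,y_s,\xi_s)$. Every $\F_s$ measurable element $\xi_s$ of $w+H^2$ can be continued by this minimizer, because the minimizer is continuous in its starting point and is bounded by $\Lambda|\xi_s|$. Taking expectations and minimizing over $\xi_s$ proves both statements.
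\end{proof}

\section{Proof of Theorem \ref{existence}}\label{sec existence}

We first show that $T_t$ preserves $C^k$ regularity when the symbol (\ref{symbol}) is small in BMO. It matters that no derivative is lost, since the number of time steps used below will depend on $k$.

\begin{lemma}\label{regularity}
For each $k\ge3$ and $\Lambda\ge1$ there is $\varepsilon(k,\Lambda)>0$ with the following property. Let $G\in\mathcal C$ be of class $C^k$ on $E^\circ$, let $t>0$, and let $U$ be a relatively compact coordinate ball in $Y\times(\C^r\setminus0)$. Suppose that (\ref{Lambda}) holds and $\|S(t,y,w)\|_*\le\varepsilon(k,\Lambda)$ for all $(y,w)\in U$. Then $T_tG$ is of class $C^k$ on $U$.

Its $C^k$ norm is bounded in terms of $k$, $\Lambda$, $U$, the $C^k$ norm of $G$ near a compact set containing the values of $(y_t,\xi)$, and the moments of the derivatives of $y_t$ with respect to $y$. These moments are not needed to bound the derivatives in $w$ alone.
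\end{lemma}

\begin{proof}
Put $p_j=k^{k+1-j}$ for $1\le j\le k-1$. We choose $\varepsilon(k,\Lambda)$ so that the second part of Lemma \ref{toeplitz} applies to each $p_j$. Then $A^{-1}$ is uniformly bounded on each $H^{p_j}$, and by (\ref{strong}) it depends strongly continuously on the point of $U$.

Write $x=(y_t,\xi)$ and $\zeta=\xi-w\in H^2$. By (\ref{frames}) and (\ref{constant}), $x$ takes values in a product of compact subsets of $Y$ and $\C^r\setminus0$. We extend $G$ from a neighborhood of this product to a compactly supported $C^k$ function $\hat G$ on the ambient Euclidean space, and we put $\psi=\nabla\hat G$. Thus $\psi$ is of class $C^{k-1}$, $\Pi\psi(x)=0$, and $S=\psi_w(x)$.

We use two elementary facts. If $x\in C^1(U,L^p)$ and $f$ is $C^1$ with compact support, then $f(x)\in C^1(U,L^p)$, by dominated convergence. A product of at most $k$ elements of $C^1(U,L^p)$ lies in $C^1(U,L^{p/k})$ when $p\geq k$, by H\"older's inequality.

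We start with first derivatives. Let $\partial$ be a coordinate derivative on $U$, and use primes for values at the point moved by $\delta$ in that coordinate. Subtracting the equations of the two minimizers, we get
$$\Pi S_\delta(\xi'-\xi)=-\Pi\big(\psi(y_t',\xi)-\psi(y_t,\xi)\big),\qquad S_\delta=\int_0^1\nabla^2G\big(y'_t,\xi+\tau(\xi'-\xi)\big)\,d\tau.$$
Here $\Lambda^{-1}\le S_\delta\le\Lambda$, and $S_\delta\to S$ in probability. We divide by $\delta$ and use (\ref{strong}) on $H^2$. It follows that $\partial\zeta$ exists in $L^2$ and
\begin{equation}\label{first}
A\,\partial\zeta=-\Pi\big(\psi_w(x)\,\partial w+\psi_y(x)\,\partial y_t\big).
\end{equation}
The right side is a continuous map from $U$ to $H^{p_1}$, and hence so is $\partial\zeta$. Integrating along coordinate segments, we obtain $\zeta\in C^1(U,L^{p_1})$.

We now prove by induction, for $1\le j\le k-1$, that $\zeta\in C^j(U,L^{p_j})$ and that for each multi-index $I$ of length $j$,
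\begin{equation}\label{induction}
A\,\partial^I\zeta=\Pi R_I.
\end{equation}
Here $R_I$ is a finite sum of products of the following form. One factor is a derivative of $\psi$ of order at most $j$, evaluated at $x$. There are at most $j$ other factors, and each is a derivative of $(y_t,w)$ of order at most $j$ or a derivative of $\zeta$ of order at most $j-1$. The case $j=1$ is (\ref{first}).

Suppose the statement holds for some $j\le k-2$, and put $\eta=\partial^I\zeta$. By the two facts above, $R_I\in C^1(U,L^{p_{j+1}})$ and $S\in C^1(U,L^{p_j})$. From (\ref{induction}) we have
$$A'(\eta'-\eta)=\Pi\big(R_I'-R_I-(S'-S)\eta\big).$$
After division by $\delta$, the right side converges in $H^{p_{j+1}}$. By (\ref{strong}), $\partial\eta$ exists in $H^{p_{j+1}}$ and
$$A\,\partial\eta=\Pi\big(\partial R_I-(\partial S)\eta\big).$$
The right side is continuous in $H^{p_{j+1}}$ and has the required form for $j+1$. This completes the induction.

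Finally, we differentiate $T_tG=\EE\,\hat G(x)$ once. The term containing $\partial\zeta$ vanishes, because $\partial\zeta\in H^2$ and $\Pi\psi(x)=0$. So
$$\partial T_tG=\EE\big(\hat G_y(x)\,\partial y_t+\psi(x)\cdot\partial w\big).$$
The functions $\hat G_y$ and $\psi$ are $C^{k-1}$ with compact support, and $x\in C^{k-1}(U,L^{k^2})$. The same two facts show that the right side is $C^{k-1}$. Thus $T_tG$ is $C^k$. The stated bounds follow from (\ref{induction}), Lemma \ref{toeplitz} and H\"older's inequality. If we differentiate only in $w$, no derivative of $y_t$ appears.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Uniqueness is Lemma \ref{comparison}. For existence, we define $G_t=T_tG_0$. By Lemma \ref{hessian}, each $G_t$ is in $\mathcal C$, and $G_t$, $\nabla G_t$, $\nabla^2G_t$ are continuous in $(t,y,w)$ for $w\ne0$.

We first prove that $G_t$ is smooth on $E^\circ$. Fix $T<\infty$ and $k\ge3$. For $R>1$, let $Y_R$ be the compact set of frames with $R^{-1}|w|\le|yw|_h\le R|w|$ for all $w$. Choose $\Lambda$ such that $\Lambda^{-1}\le\nabla^2G_t\le\Lambda$ on $Y_8\times(\C^r\setminus0)$ for all $t\le T$, and put $\varepsilon=\varepsilon(k,\Lambda)$. We only consider time steps $\tau$ with $e^{c_0\tau}\le2$. By (\ref{frames}), a solution of (\ref{sde}) starting in $Y_R$ then stays in $Y_{2R}$ up to time $\tau$.

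Let $G=G_t$ with $t\le T$. Let $s\le\tau$, $y\in Y_4$ and $|w|=1$, and let $\xi$ be the minimizer for $T_sG(y,w)$. Since $\Pi$ annihilates constants, (\ref{stability}) gives
\begin{equation}\label{close}
\|\xi-w\|_2\le\Lambda\|\nabla G(y_s,w)-\nabla G(y,w)\|_2.
\end{equation}
As $s\to0$, $y_s$ tends to $y$ in probability, uniformly for $y\in Y_4$. The functions $\nabla G_t$ and $\nabla^2G_t$ are uniformly continuous on compact subsets of $Y\times(\C^r\setminus0)$, uniformly in $t\le T$. So there is $\tau>0$, independent of $t\le T$, such that
\begin{equation}\label{variance}
\EE\,\big|\nabla^2G(y_s,\xi)-\nabla^2G(y,w)\big|^2\le\varepsilon^2
\end{equation}
for all $s\le\tau$, $y\in Y_4$ and $|w|=1$. By homogeneity, (\ref{variance}) holds for all $w\ne0$.

Now let $y\in Y_2$, $w\ne0$ and $s\le\tau$, and let $S=\nabla^2G(y_s,\xi)$. For $u\le s$ we have $y_u\in Y_4$. By Lemma \ref{semigroup} and (\ref{constant}),
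\begin{equation}\label{level}
T_{s-u}G(y_u,\xi_u)=\EE\big(G(y_s,\xi)\,\big|\,\F_u\big)=T_sG(y,w),
\end{equation}
so $\xi_u\neq0$. We apply Lemma \ref{semigroup}, and then (\ref{variance}) at the starting point $(y_u,\xi_u)$. This gives
\begin{equation}\label{bmo}
\EE\big(|S-S_u|^2\,\big|\,\F_u\big)\le\EE\big(|S-\nabla^2G(y_u,\xi_u)|^2\,\big|\,\F_u\big)\le\varepsilon^2.
\end{equation}
For $u>s$ the left side is zero. Hence $\|S\|_*\le\varepsilon$.

The map $(y,w)\mapsto yw$ from $(\operatorname{int}Y_2)\times(\C^r\setminus0)$ to $E^\circ$ is a surjective submersion. So Lemma \ref{regularity} shows that, if $G_t$ is $C^k$ on $E^\circ$, then $G_{t+s}=T_sG_t$ is $C^k$ on $E^\circ$ for $s\le\tau$, with local bounds uniform in $s$. We apply this at $t=0,\tau,2\tau,\dots$ and reach $T$ in finitely many steps. As $k$ is arbitrary, the family $\{G_t\}_{t\le T}$ is bounded in $C^\infty(E^\circ)$. It is continuous in $t$, so by the Arzel\`a--Ascoli theorem $t\mapsto G_t$ is continuous into $C^\infty(E^\circ)$. In particular, each $G_t$ is a strongly convex Finsler metric.

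It remains to check the equation. We claim that for a strongly convex Finsler metric $G$ and $v=yw\in E^\circ$,
\begin{equation}\label{generator}
T_sG(v)=G(v)+sQ(G)(v)+o(s)\quad\text{as }s\to0^+.
\end{equation}
Let $\xi$ be the minimizer for $T_sG(y,w)$, with $s\le1$. By (\ref{level}), the path $v_u=y_u\xi_u$, $0\le u\le s$, stays in a fixed compact subset of $E^\circ$. So the stochastic integral in (\ref{ito}) has mean zero, and (\ref{min}) gives
$$T_sG(v)-G(v)\ge\EE\int_0^sQ(G)(v_u)\,du.$$
By (\ref{close}), $v_u$ tends to $v$ in probability as $s\to0$, uniformly for $u\le s$. Hence the right side is $sQ(G)(v)+o(s)$.

For the opposite inequality, choose constant vectors $b_a$ so that the lifts $V_a$ in (\ref{ito}) attain the minimum in (\ref{min}) at time zero. Let $\sigma$ be the first time that $|\sum b_aB^a|$ reaches $|w|/2$. We use the competitor $w+\sum b_aB^a_{s\wedge\sigma}$ in (\ref{T}). Its drift term in (\ref{ito}) is bounded and tends to $Q(G)(v)$ at time zero. So $T_sG(v)-G(v)\le sQ(G)(v)+o(s)$, and (\ref{generator}) follows.

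By Lemma \ref{semigroup} and (\ref{generator}), the right derivative of $t\mapsto G_t(v)$ is $Q(G_t)(v)$, which is continuous in $t$. Therefore $G_t=G_0+\int_0^tQ(G_s)\,ds$ in $C^\infty(E^\circ)$. Differentiating this identity repeatedly shows that $G_t$ is smooth on $[0,\infty)\times E^\circ$ and solves (\ref{flow}).
\end{proof}

\section{Proof of Theorem \ref{blowup}}\label{sec blowup}

We will rotate the norm $N$ along the base. The second order jet of a solution along one section then obeys an ordinary differential equation that can be solved explicitly.

\begin{proof}[Proof of Theorem \ref{blowup}]
Since $N$ is not convex, we have $r\geq2$, and the real Hessian of $N$ has a negative eigenvalue at some point $e$ with $N(e)=1$. Choose linear coordinates $(w_0,w')\in\C\times\C^{r-1}$ such that $e=(1,0)$ and $\ker\partial N(e)=\{w_0=0\}$. The function $\zeta\mapsto N(1,\zeta)$ then has a critical point at $0$, with positive Levi form. By Takagi's factorization of complex symmetric matrices, we can choose $w'$ so that
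$$N(1,\zeta)=1+\sum_j\big(|\zeta_j|^2+\beta_j\re\zeta_j^2\big)+O(|\zeta|^3),\qquad\beta_j\ge0.$$
By homogeneity,
$$N(w)=|w_0|^2+\sum_j\big(|w'_j|^2+\beta_j\re (w'_j)^2\big)+O(|w-e|^3).$$
The negative eigenvalue therefore means that $\beta:=\max_j\beta_j>1$. With $x=\re z$, we define
$$G_0(z,w)=N(w_0,e^{ix}w'),\qquad T_*=\frac12\log\frac{\beta^2}{\beta^2-1}.$$

Suppose there is a smooth solution on $[0,T_*]$. For $c\in\C$, the holomorphic automorphism $(z,w_0,w')\mapsto(z+c,w_0,e^{-i\re c}w')$ preserves both the equation and $G_0$. By Lemma \ref{comparison} it preserves the solution. Hence the weight $\phi=\log G_t(z,(1,\zeta))$ has the form $\phi=f(t,e^{ix}\zeta)$, where $f$ is smooth and $(f_{j\bar k})>0$. Let
$$\Theta=i\sum_j\Big(\zeta_j\frac{\partial}{\partial\zeta_j}-\bar\zeta_j\frac{\partial}{\partial\bar\zeta_j}\Big).$$
At $x=0$ we have $\phi_z=\phi_{\bar z}=\frac12\Theta f$ and $\phi_{z\bar z}=\frac14\Theta^2f$. So (\ref{flow phi}) becomes
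\begin{equation}\label{reduced}
4\,\frac{\partial f}{\partial t}=\Theta^2f-\sum f^{\bar kj}(\Theta f)_j(\Theta f)_{\bar k}.
\end{equation}

We expand $f$ at $\zeta=0$:
$$f=f(t,0)+2\re\sum\ell_j(t)\zeta_j+\sum a_{j\bar k}(t)\zeta_j\bar\zeta_k+\re\sum b_{jk}(t)\zeta_j\zeta_k+O(|\zeta|^3),$$
where $b$ is symmetric. Initially $\ell=0$, $a=I$ and $b=\operatorname{diag}(\beta_j)$. Since $(\Theta f)_j=i\ell_j$ at $\zeta=0$, differentiating (\ref{reduced}) once at the origin gives $|\dot\ell|\le C|\ell|$ on $[0,T_*]$. Thus $\ell\equiv0$. It follows that
$$\Theta^2f=-4\re\sum b_{jk}\zeta_j\zeta_k+O(|\zeta|^3),\qquad(\Theta f)_j=2i\sum_kb_{jk}\zeta_k+O(|\zeta|^2).$$
Comparing the quadratic terms in (\ref{reduced}), we obtain
$$\dot b=-b,\qquad\dot a_{p\bar q}=-\sum a^{\bar kj}b_{jp}\overline{b_{kq}}.$$
This system has a unique solution as long as $a$ is positive definite. For $t<T_*$, that solution is
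$$b=e^{-t}\operatorname{diag}(\beta_j),\qquad a=\operatorname{diag}(a_j),\qquad a_j^2=1-\beta_j^2(1-e^{-2t}).$$
For an index with $\beta_j=\beta$, the entry $a_j$ tends to $0$ as $t\to T_*$. This contradicts the strong pseudoconvexity of $G_{T_*}$.
\end{proof}

\section{Polystable bundles}\label{sec polystable}

In this section $\omega$ is K\"ahler, and the metric $h$ in (\ref{sde}) satisfies $K=\lambda\,\mathrm{Id}$. By (\ref{strat}), the frame $e^{\lambda t/2}y_t$ is the stochastic parallel transport of $y$ along the path in $M$. From now on we write $y_t$, $T_t$ and $G_t$ for $e^{\lambda t/2}y_t$, $e^{\lambda t}T_t$ and $e^{\lambda t}G_t$. Formula (\ref{T}) and Lemmas \ref{minimizer}, \ref{hessian}, \ref{semigroup} and \ref{regularity} remain valid in this notation.

We only use unitary starting frames. Then $y_t$ is unitary for all $t$, so (\ref{Lambda}) holds for $G_0$ with one constant $\Lambda$ for all time. By Lemma \ref{hessian},
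\begin{equation}\label{uniform}
\Lambda^{-1}\le\nabla^2G_t\le\Lambda,\qquad\|\nabla^2G_t(y,\cdot)\|_{C^{\kappa}(\{|w|=1\})}\le C
\end{equation}
for all $t\ge0$ and all unitary $y$, with fixed $\kappa>0$ and $C$.

Let $\Sigma$ be the unit sphere bundle of $(E,h)$. Let $\mu$ be the probability measure on $\Sigma$ given by $\omega^m$ and the round measure on the fibers. We identify continuous functions on $\Sigma$ with their extensions to $E$ that are homogeneous of degree two, and we put
$$P_sf(yw)=\EE\,f(y_sw).$$
The operators $P_s$ form a semigroup of positive contractions of $C(\Sigma)$. Since $\omega$ is K\"ahler, the generator $\sum g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$ of the path in $M$ is a constant multiple of the Laplace--Beltrami operator. So on sections of a tensor bundle of $E$ and $\bar E$, averaging the parallel transport gives the heat semigroup of the connection Laplacian, up to a constant change of time (see \cite{Hsu}). Under this heat semigroup, a smooth section converges uniformly to a parallel section.

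Smooth functions that are polynomial in $(v,\bar v)$ on each fiber come from such sections, and they are dense in $C(\Sigma)$. Consequently, for every $f\in C(\Sigma)$, the functions $P_sf$ converge uniformly as $s\to\infty$ to a parallel function $P_\infty f$. We have $P_\infty P_s=P_\infty$. Averaging over the fibers commutes with $P_s$, so $P_s$ and $P_\infty$ preserve integrals against $\mu$. Also, $y_s$ stays in the holonomy bundle of $y$, so a parallel function $f$ satisfies $f(y_s,\cdot)=f(y,\cdot)$ almost surely.

\begin{proof}[Proof of Theorem \ref{convergence}]
Using the constant competitor in (\ref{T}), we have
\begin{equation}\label{linear}
G_{t+s}\le P_sG_t.
\end{equation}
So the functions $P_\infty G_t$ decrease with $t$. They are parallel. By (\ref{uniform}), on each fiber they are convex, and they are uniformly bounded and uniformly Lipschitz on the unit sphere. Hence they converge uniformly on $\Sigma$ to a parallel function $G_\infty$ which is convex on the fibers. Letting first $s$ and then $t$ tend to infinity in (\ref{linear}), we get
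\begin{equation}\label{upper}
\limsup_{t\to\infty}\max_\Sigma(G_t-G_\infty)\le0.
\end{equation}
On the other hand, $\int G_t\,d\mu=\int P_\infty G_t\,d\mu\ge\int G_\infty\,d\mu$. Therefore $G_t\to G_\infty$ in $L^1(\mu)$.

Put $e_t(z)=\max_{\Sigma_z}|G_t-G_\infty|$. The uniform Lipschitz bound on the spheres gives $e_t(z)^{2r}\le C\int_{\Sigma_z}|G_t-G_\infty|$. So the mean value $\bar e_t$ of $e_t$ over $M$ tends to zero. Let $|w|=1$, and let $\xi$ be the minimizer for $T_sG_t(y,w)$. Since $G_\infty$ is parallel and convex, Jensen's inequality gives
\begin{equation}\label{jensen}
\EE\,G_\infty(y_s,\xi)=\EE\,G_\infty(y,\xi)\ge G_\infty(y,w).
\end{equation}
Together with $|\xi|\le\Lambda$, this yields $G_{t+s}\ge G_\infty-\Lambda^2P_se_t$ on $\Sigma$. As $s\to\infty$, the function $P_se_t$ converges uniformly to the constant $\bar e_t$. Combining this with (\ref{upper}), we see that $G_t\to G_\infty$ uniformly on $\Sigma$.

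By (\ref{uniform}) and interpolation, $\nabla G_t$ and $\nabla^2G_t$ also converge, uniformly for unitary $y$ and $|w|=1$. The limit $G_\infty$ satisfies (\ref{uniform}).

To treat higher derivatives, fix $k\ge3$. Let $\xi$ be the minimizer for $T_sG_t(y,w)$, where $|w|=1$ and $s\ge0$ is now arbitrary. The vector $\nabla G_\infty(y_s,w)=\nabla G_\infty(y,w)$ is not random, so (\ref{stability}) gives
$$\|\xi-w\|_2\le\Lambda\|\nabla G_t(y_s,w)-\nabla G_\infty(y_s,w)\|_2.$$
This tends to zero as $t\to\infty$, uniformly in $s$, $y$ and $w$. We also have
$$|\nabla^2G_t(y_s,\xi)-\nabla^2G_\infty(y,w)|\le\sup|\nabla^2G_t-\nabla^2G_\infty|+|\nabla^2G_\infty(y,\xi)-\nabla^2G_\infty(y,w)|.$$
So we can fix $t$ such that $\nabla^2G_t(y_s,\xi)$ has variance at most $\varepsilon(k,\Lambda)^2$ for all $s\ge0$, all unitary $y$ and all $w\ne0$. As in (\ref{bmo}), Lemma \ref{semigroup} turns this into the bound $\|\nabla^2G_t(y_s,\xi)\|_*\le\varepsilon(k,\Lambda)$.

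Lemma \ref{regularity} now bounds the derivatives of $G_{t+s}$ in $w$ up to order $k$, uniformly in $s\ge0$. Since $k$ is arbitrary, the convergence holds with all derivatives along the fibers, and $G_\infty$ is smooth on each punctured fiber. Being parallel, $G_\infty$ is then smooth on $E^\circ$. It is strongly convex by (\ref{uniform}).

Finally, (\ref{jensen}) holds for every $\xi\in w+H^2$, with equality for $\xi=w$. So $T_sG_\infty=G_\infty$. In the notation of Section \ref{sec existence}, this reads $T_sG_\infty=e^{-\lambda s}G_\infty$, and (\ref{generator}) gives $Q(G_\infty)=-\lambda G_\infty$.
\end{proof}

\section{Appendix}\label{sec appendix}

We prove (\ref{paraproduct}) for $p>2$. Inequalities of this type are known (see \cite{DT}), and we include the argument for completeness. We use Garsia's lemma \cite[Chapter VI]{DM}, which says the following. Let $D$ be a continuous adapted increasing process with $D_0=0$, and let $W\geq0$ be a random variable. If $\EE(D_\infty-D_\sigma\,|\,\F_\sigma)\le\EE(W\,|\,\F_\sigma)$ for all stopping times $\sigma$, then $\|D_\infty\|_q\le q\|W\|_q$ for $1\le q<\infty$.

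It is enough to consider a real entry $R$ of $S$ and a real component $Z$ of $\eta$. Put $\varepsilon=\|S\|_*$ and $Z_s^*=\sup_{u\le s}|Z_u|$. Martingales of the Brownian filtration are continuous, so the bound
$$\EE\big(\langle R\rangle_\infty-\langle R\rangle_\sigma\,\big|\,\F_\sigma\big)\le\varepsilon^2$$
extends from constant times to all stopping times $\sigma$.

First take $D_s=\int_0^s(Z_u^*)^2\,d\langle R\rangle_u$. Integration by parts gives
$$D_\infty-D_\sigma=(Z_\sigma^*)^2\big(\langle R\rangle_\infty-\langle R\rangle_\sigma\big)+\int_\sigma^\infty\big(\langle R\rangle_\infty-\langle R\rangle_u\big)\,d(Z_u^*)^2.$$
Since $Z^*$ is adapted, the conditional expectation of the right side given $\F_\sigma$ is at most $\varepsilon^2\EE((Z^*_\infty)^2\,|\,\F_\sigma)$. We apply Garsia's lemma with $q=p/2$, together with the inequalities of Burkholder--Davis--Gundy and Doob. This gives
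$$\Big\|\int_0^\infty Z\,dR\Big\|_p\le C_p\|D_\infty\|_{p/2}^{1/2}\le C_p\,\varepsilon\|Z_\infty\|_p.$$

Next take $D_s=\int_0^s|d\langle R,Z\rangle|$. By the Kunita--Watanabe and Cauchy--Schwarz inequalities,
$$\EE(D_\infty-D_\sigma\,|\,\F_\sigma)\le\varepsilon\,\EE(Z_\infty^2\,|\,\F_\sigma)^{1/2}\le\EE(W\,|\,\F_\sigma),\quad\text{where }W=\varepsilon\sup_u\EE(Z_\infty^2\,|\,\F_u)^{1/2}.$$
As $p/2>1$, Doob's inequality gives $\|W\|_p\le C_p\varepsilon\|Z_\infty\|_p$. Garsia's lemma with $q=p$ then gives $\|\langle R,Z\rangle_\infty\|_p\le C_p\varepsilon\|Z_\infty\|_p$, and (\ref{paraproduct}) follows.

\begin{thebibliography}{Don99}

\bibitem[CS93]{CS} R. Coifman and S. Semmes, \emph{Interpolation of Banach spaces, Perron processes, and Yang--Mills}, Amer. J. Math. \textbf{115} (1993), 243--278.

\bibitem[DT10]{DT} F. Delbaen and S. Tang, \emph{Harmonic analysis of stochastic equations and backward stochastic differential equations}, Probab. Theory Related Fields \textbf{146} (2010), 291--336.

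\bibitem[DM82]{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and potential B: Theory of martingales}, North-Holland, 1982.

\bibitem[Don85]{Don85} S. K. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. \textbf{50} (1985), 1--26.

\bibitem[Don99]{Don99} S. K. Donaldson, \emph{Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser. 2 \textbf{196} (1999), 13--33.

\bibitem[Don02]{Don02} S. K. Donaldson, \emph{Holomorphic discs and the complex Monge--Amp\`ere equation}, J. Symplectic Geom. \textbf{1} (2002), 171--196.

\bibitem[FLW17]{FLW} H. Feng, K. Liu, and X. Wan, \emph{Geodesic-Einstein metrics and nonlinear stabilities}, arXiv:1710.10243.

\bibitem[Fin24]{Finski} S. Finski, \emph{About Wess--Zumino--Witten equation and Harder--Narasimhan potentials}, arXiv:2407.06034.

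\bibitem[Gav77]{Gaveau} B. Gaveau, \emph{M\'ethodes de contr\^ole optimal en analyse complexe. I}, J. Funct. Anal. \textbf{25} (1977), 391--411.

\bibitem[Hsu02]{Hsu} E. P. Hsu, \emph{Stochastic analysis on manifolds}, Graduate Studies in Mathematics 38, Amer. Math. Soc., 2002.

\bibitem[Kob96]{Kobayashi} S. Kobayashi, \emph{Complex Finsler vector bundles}, Contemp. Math. \textbf{196} (1996), 145--153.

\bibitem[Kry80]{Krylov} N. V. Krylov, \emph{Controlled diffusion processes}, Springer, 1980.

\bibitem[Kun90]{Kunita} H. Kunita, \emph{Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.

\bibitem[Lem81]{Lempert} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France \textbf{109} (1981), 427--474.

\bibitem[LV13]{LV} L. Lempert and L. Vivas, \emph{Geodesics in the space of K\"ahler metrics}, Duke Math. J. \textbf{162} (2013), 1369--1381.

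\bibitem[Mey63]{Meyers} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963), 189--206.

\bibitem[Sem88]{Semmes} S. Semmes, \emph{Interpolation of Banach spaces, differential geometry and differential equations}, Rev. Mat. Iberoamericana \textbf{4} (1988), 155--176.

\bibitem[UY86]{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\bibitem[Var80]{Var} N. Th. Varopoulos, \emph{The Helson--Szeg\H{o} theorem and $A_p$-functions for Brownian motion and several variables}, J. Funct. Anal. \textbf{39} (1980), 85--121.

\bibitem[Wan18]{Wan} X. Wan, \emph{Remarks on the geodesic-Einstein metrics of a relative ample line bundle (with an appendix by Xu Wang)}, arXiv:1808.06435.

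\end{thebibliography}

\end{document}
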